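\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\1{\mathbf{1}}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\U{\mathbb{U}}
\def\Cc{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Wc{\mathcal{W}}
\def\gb{\bar\gamma}
\def\xr{\mathrm{x}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Law}{Law}

\title{On McKean--Vlasov Branching Diffusions:\\ Well-Posedness from a One-Particle Estimate}
\author{Claude}
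\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We give a short proof of the theorem of Claisse, Kang and Tan on strong existence and uniqueness for path-dependent McKean--Vlasov branching diffusions. The process is obtained by deleting nodes from a tree that does not depend on the interaction. Stability then follows from the textbook estimate for one diffusion and the exponential series. In an independent section, we also prove their propagation of chaos theorem without martingale problems.

\section{Introduction}

A McKean--Vlasov stochastic differential equation (SDE) has coefficients that depend on the law of its solution. In the Lipschitz case it is solved by freezing this law, estimating how the solution depends on it, and iterating; see Sznitman \cite{Sz}. Mean-field diffusions with births and deaths were studied by Fontbona and M\'el\'eard \cite{FM} and by Fontbona and Mu\~noz-Hern\'andez \cite{FMH}, for interactions of convolution type. Building on the construction of Claisse \cite{Cl}, Claisse, Kang and Tan \cite{CKT} let every coefficient depend on the ancestral path of the particle and on the law of the whole population process. Their strong well-posedness theorem \cite[Theorem 2.3]{CKT}, which needs only first moments, is our main subject.

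The difficulty in that theorem is to compare two populations living in different environments, because their genealogies differ. In \cite{CKT}, the number of unmatched labels is bounded by five Poisson integrals. The distance between matched particles is bounded in $L^1$ by the Burkholder--Davis--Gundy inequality. Each bound involves the other, and together they close only on a short time interval, so the fixed point argument has to be restarted. The later papers \cite{CKLT,CRT} build on this result, and we know of no other proof in the same generality. The closest simplification is that of Cao, Ren and Tan \cite{CRT}, who replace the population by one weighted particle. This describes the mean measure at each time, but not the law of the population, on which the coefficients depend here.

We place all environments on the same tree. Every ring of a Poisson clock is treated as a branching point at which all outcomes, including survival, are present. The environment only decides which nodes are retained. Along each line of this tree the position solves an ordinary SDE and is \emph{independent of the clocks}. The classical $L^2$ estimate for that SDE therefore applies as it stands, and the sum over the nodes of depth $n$ is a product integral over an $n$-dimensional simplex. One computation (Lemma \ref{lem:sum}) gives both non-explosion and stability on the whole time interval. It uses neither stochastic calculus with jumps nor a Gr\"onwall argument on the population.

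The tools are classical. Retaining some of the points of a larger Poisson process is the thinning method \cite{LS}. Reducing a sum over a tree to a single line is the many-to-one principle; see, e.g., \cite{HH,BDMT}. Our contribution is to use them to compare two environments.

The second main result of \cite{CKT} is a propagation of chaos theorem for continuous coefficients. Its proof uses two martingale problems, their equivalence with weak solutions, and Aldous' criterion. We pass to the limit in the equation itself, following Skorokhod \cite{Sk}.

Section \ref{sec:main} states the model and the two theorems. Section \ref{sec:strong} contains the entire proof of strong well-posedness. Section \ref{sec:weak} proves propagation of chaos and uses only Lemma \ref{lem:rules} from Section~\ref{sec:strong}.

\paragraph{Notations}
(i) Let $\N=\{0,1,\dots\}$ and let $\K$ be the set of finite words over $\N$, called labels. Concatenation is written $kk'$. The ancestors of a label are its prefixes, including itself. The space $E$ consists of the measures $e=\sum_{k\in K}\delta_{(k,x^k)}$ on $\K\times\R^d$ such that $K$ is finite and no element of $K$ is an ancestor of another. We write $\<e,f\>=\sum_{k\in K}f^k(x^k)$ and
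\[
d_E(e,\tilde e):=\sum_{k\in K\cap\tilde K}\big(|x^k-\tilde x^k|\wedge1\big)+\#(K\triangle\tilde K).
\]
Elements at distance less than $1$ have the same labels, so $(E,d_E)$ is complete.

\smallskip\noindent
(ii) Fix $T>0$. Let $\Cc^d=C([0,T],\R^d)$ and $\|\xr\|_t=\sup_{s\le t}|\xr_s|$. Let $\Dc_E$ be the space of c\`adl\`ag $E$-valued paths on $[0,T]$, with the $\sigma$-field generated by the coordinates, and put $d_t(\omega,\tilde\omega)=\sup_{s\le t}d_E(\omega_s,\tilde\omega_s)$. For a probability measure $m\in\Pc(\Dc_E)$, we denote by $m_t$ its image under $\omega\mapsto\omega_{t\wedge\cdot}$. The set $\Pc_1(\Dc_E)$ consists of those $m$ that integrate $\sup_t\<\omega_t,1\>$. On this set, $\Wc_1(m,\tilde m)$ is the infimum of $\int d_T\,d\lambda$ over the couplings $\lambda$ of $m$ and $\tilde m$. Note that $\Wc_1(m_t,\tilde m_t)$ is nondecreasing in $t$.

\section{Main Results}\label{sec:main}

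\subsection{McKean--Vlasov Branching Diffusion}

The drift, diffusion coefficient, death rate and offspring law are measurable maps
\[
\big(b,\sigma,\gamma,(p_\ell)_{\ell\in\N}\big):[0,T]\times\Cc^d\times\Pc(\Dc_E)\longrightarrow\R^d\times\R^{d\times d}\times[0,\gb]\times[0,1]^{\N},
\qquad \textstyle\sum_\ell p_\ell=1.
\]
Put $I_\ell=[\sum_{i<\ell}p_i,\sum_{i\le\ell}p_i)$ and $\U=[0,\gb]\times[0,1]$. For $\theta=(t,\xr,m)$, let
\[
\Lc g(\theta)=b(\theta)\cdot Dg(\xr_t)+\tfrac12\Tr\big(\sigma\sigma^\top(\theta)D^2g(\xr_t)\big).
\]

A \emph{noise} for a filtration $\F=(\Fc_t)$ is an adapted family of independent $d$-dimensional Brownian motions $(W^k)_{k\in\K}$ and Poisson random measures $(Q^k)_{k\in\K}$ on $[0,T]\times\U$ with Lebesgue intensity, whose increments after $t$ are independent of $\Fc_t$. We discard the null event on which two atoms occur at the same time, or an atom has time $0$ or last coordinate $1$.

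We consider adapted c\`adl\`ag $E$-valued processes $Z_t=\sum_{k\in K_t}\delta_{(k,X^k_t)}$. Before the birth of $k$, the symbol $X^k_s$ stands for the position of its living ancestor. As in \cite{CKT}, it is understood that these ancestral paths exist and are continuous, since they are arguments of the coefficients. We keep $X^k$ constant once no ancestor of $k$ is alive, and set $X^k=0$ if there is none in $K_0$.

Write $\theta^k_s=(s,X^k_{s\wedge\cdot},\mu_s)$. The branching SDE in the environment $\mu$ requires that, for all $f\in C^2_b(\K\times\R^d)$ and $t\le T$,
\begin{multline}\label{eq:sde}
\<Z_t,f\>=\<Z_0,f\>+\sum_{k}\int_0^t\1_{k\in K_{s-}}\Big(\Lc f^k(\theta^k_s)\,ds+Df^k(X^k_s)\sigma(\theta^k_s)\,dW^k_s\Big)\\
+\sum_k\int_{(0,t]\times\U}\1_{k\in K_{s-}}\sum_{\ell\ge0}\Big(\sum_{i=1}^\ell f^{ki}-f^k\Big)(X^k_s)\,\1_{[0,\gamma(\theta^k_s)]\times I_\ell(\theta^k_s)}(z)\,Q^k(ds,dz).
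\end{multline}

\subsection{Strong Solution and Well-Posedness}

\begin{definition}
Fix a noise and an independent $E$-valued random variable $\xi$, and let $\F$ be their augmented natural filtration. A strong solution is an $\F$-adapted solution $Z$ of \eqref{eq:sde} with $Z_0=\xi$ and $\mu=\Law(Z)$.
\end{definition}

\begin{assumption}\label{A1}
The functions $b$ and $\sigma$ are bounded, and $M:=\sup\sum_\ell\ell p_\ell<\infty$. For $m\in\Pc_1(\Dc_E)$, each coefficient takes the same value at $(t,\xr,m)$ and at $(t,\xr_{t\wedge\cdot},m_t)$.
\end{assumption}

\begin{assumption}\label{A2}
There are constants $L,M'$ such that, for all $\theta=(t,\xr,m)$ and $\tilde\theta=(t,\tilde\xr,\tilde m)$ with $m,\tilde m\in\Pc_1(\Dc_E)$,
\[
|(b,\sigma,\gamma)(\theta)-(b,\sigma,\gamma)(\tilde\theta)|\le L\,\rho(\theta,\tilde\theta),
\qquad
\sum_\ell\ell\,|p_\ell(\theta)-p_\ell(\tilde\theta)|\le M'\rho(\theta,\tilde\theta),
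\]
where $\rho(\theta,\tilde\theta):=\|\xr-\tilde\xr\|_t+\Wc_1(m_t,\tilde m_t)$.
\end{assumption}

\begin{remark}
The hypotheses of \cite{CKT} imply these. There, the distance between paths is truncated at $1$, and each $p_\ell$ is $C_\ell$-Lipschitz with $M'=\sum_\ell\ell C_\ell<\infty$.
\end{remark}

\begin{theorem}[{\cite[Theorem 2.3]{CKT}}]\label{thm:strong}
Under Assumptions \ref{A1} and \ref{A2}, if $\E[\#K_0]<\infty$, there is exactly one strong solution, up to indistinguishability. It satisfies
\[
\E\Big[\sup_{t\le T}\#K_t\Big]\le\E[\#K_0]\,e^{\gb MT}.
\]
\end{theorem}

\subsection{Weak Solution and Propagation of Chaos}

Here and in Section \ref{sec:weak}, $\Dc_E$ carries the Skorokhod metric, $\Pc(\Dc_E)$ the weak topology, and $\Pc_1(\Dc_E)$ the Wasserstein topology associated with the Skorokhod metric. We fix a law $m_0$ on $E$ with $\int\<e,1\>\,m_0(de)<\infty$.

\begin{definition}
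A weak solution consists of a filtered probability space with a noise, a random element $\mu$ of $\Pc(\Dc_E)$, and an adapted solution $Z$ of \eqref{eq:sde} with $Z_0\sim m_0$, such that $\mu$ is independent of $(Z_0,(W^k,Q^k)_k)$ and $\mu_t=\Law(Z_{t\wedge\cdot}\mid\mu_t)$ for all $t$.
\end{definition}

\begin{definition}
An $n$-population system consists of adapted processes $Z^{n,1},\dots,Z^{n,n}$ on a filtered probability space carrying $n$ independent noises, whose increments after $t$ are jointly independent of $\Fc_t$. The initial values are i.i.d.\ with law $m_0$. Each $Z^{n,i}$ solves \eqref{eq:sde} with the $i$-th noise and with $\mu_s$ replaced by $\mu^n_{s-}$, where $\mu^n=\frac1n\sum_i\delta_{Z^{n,i}}$.
\end{definition}

\begin{assumption}\label{A3}
For each $t$, the functions $b$, $\sigma$, $\gamma$, $p_\ell$ and $\sum_\ell\ell p_\ell$ are continuous on $\Cc^d\times\Pc(\Dc_E)$.
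\end{assumption}

\begin{theorem}[{\cite[Theorem 2.6]{CKT}}]\label{thm:weak}
Under Assumptions \ref{A1} and \ref{A3}, for any sequence of $n$-population systems, the laws of $\mu^n$ are relatively compact in $\Pc(\Pc_1(\Dc_E))$. Every limit point is the law of $\mu$ in a weak solution.
\end{theorem}

\section{Strong Formulation and Well-Posedness}\label{sec:strong}

\subsection{Technical Lemmas}

We record the effect of a Poisson mark one child at a time. Put $q_a=\sum_{\ell\ge a}p_\ell$ and define the rectangles
\[
A_0:=(\gamma,\gb]\times[0,1],\qquad A_a:=[0,\gamma]\times[1-q_a,1)\quad(a\ge1).
\]
A mark in $A_0$ lets the particle survive. A mark in $[0,\gamma]\times I_\ell$ lies in $A_a$ exactly when $1\le a\le\ell$, so $A_a$ is the set of marks that produce an $a$-th child.

The first lemma recalls the usual pathwise meaning of \eqref{eq:sde} and the usual moment bound (compare \cite{Cl,CKT}). It needs only Assumption \ref{A1} and $\E[\#K_0]<\infty$, and it holds in any predictable environment.

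\begin{lemma}\label{lem:rules}
{\rm(i)} Equation \eqref{eq:sde} is equivalent to the following two rules.
\begin{itemize}
\item[\rm(R1)] While $k$ is alive, $dX^k_s=b(\theta^k_s)\,ds+\sigma(\theta^k_s)\,dW^k_s$.
\item[\rm(R2)] The set $K_s$ changes only at an atom $(s,z)$ of some $Q^k$ with $k\in K_{s-}$. If $z\in A_0(\theta^k_s)$, nothing happens. Otherwise $k$ is replaced by the labels $ka$ with $a\ge1$ and $z\in A_a(\theta^k_s)$.
\end{itemize}
{\rm(ii)} Let $N_t=\#\bigcup_{s\le t}K_s$ and $\beta=\gamma\sum_\ell\ell p_\ell$. Every solution satisfies
\begin{equation}\label{eq:moment}
\E[N_t]=\E[\#K_0]+\E\int_0^t\sum_{k\in K_s}\beta(\theta^k_s)\,ds\le\E[\#K_0]\,e^{\gb Mt}.
\end{equation}
\end{lemma}

\begin{proof}
(i) A c\`adl\`ag path in $E$ changes its label set finitely often. Given the rules, apply It\^o's formula over the life of each particle and sum to obtain \eqref{eq:sde}. Conversely, test \eqref{eq:sde} with $f^j=0$ for $j\ne k$. The choice $f^k=1$ shows that $k$ appears and disappears as (R2) prescribes. Taking $f^k$ equal to a coordinate function on larger and larger balls gives (R1).

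(ii) By (R2), $N$ increases by $\ell$ when $\ell$ children are born. The compensation formula gives the equality, also when $t$ is replaced by $t\wedge\tau$ with $\tau=\inf\{s:N_s\ge R\}$. Hence $\E[N_{t\wedge\tau}]$ is finite and at most $\E[\#K_0]+\gb M\int_0^t\E[N_{s\wedge\tau}]\,ds$. Apply Gr\"onwall's lemma and let $R\to\infty$.
\end{proof}

For the rest of this section we work under the hypotheses of Theorem \ref{thm:strong}. Constants $C$ depend only on $d,T,L,M,M',\gb$ and $\E[\#K_0]$. The branching coefficients enter the estimates through two bounds on areas:
\begin{equation}\label{eq:areas}
\sum_{a\ge0}|A_a(\theta)|\le c,\qquad
\sum_{a\ge0}|A_a(\theta)\triangle A_a(\tilde\theta)|\le\Lambda\,\rho(\theta,\tilde\theta),
\end{equation}
where $c=\gb(1+M)$ and $\Lambda=(1+M)L+\gb M'$. Indeed, $|A_0\triangle\tilde A_0|=|\gamma-\tilde\gamma|$ and $|A_a\triangle\tilde A_a|\le|\gamma-\tilde\gamma|q_a+\gb|q_a-\tilde q_a|$ for $a\ge1$, while $\sum_{a\ge1}q_a=\sum_\ell\ell p_\ell$ and $\sum_{a\ge1}|q_a-\tilde q_a|\le\sum_\ell\ell|p_\ell-\tilde p_\ell|$.

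\paragraph{One particle}
For $\mu\in\Pc_1(\Dc_E)$ and a Brownian motion $B$, consider
\begin{equation}\label{eq:one}
dY_t=b(t,Y,\mu)\,dt+\sigma(t,Y,\mu)\,dB_t.
\end{equation}
The coefficients are bounded, non-anticipative and Lipschitz in the path. By It\^o's theorem \cite[Chapter V, \S\S10--13]{RW}, there is a solution that is a measurable function of $(Y_0,B)$, and pathwise uniqueness holds up to any stopping time.

Let $Y$ and $\tilde Y$ be the solutions for $\mu$ and $\tilde\mu$, driven by the same $B$ and started from the same point $x$. Write $\E_x$ for the expectation and $w(s)=\Wc_1(\mu_s,\tilde\mu_s)$. By Doob's inequality, $u(t)=\E_x\|Y-\tilde Y\|_t^2$ is finite and satisfies $u(t)\le C\int_0^t(u+w^2)\,ds$. Gr\"onwall's lemma and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:classical}
\sup_x\E_x\|Y-\tilde Y\|_t\le C\Big(\int_0^tw(s)^2\,ds\Big)^{1/2}.
\end{equation}

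\paragraph{A tree common to all environments}
A \emph{node} of depth $n\ge0$ is a sequence $v=(r;a_1,\dots,a_n)$ with $r\in\K$ and $a_j\in\N$. Its successors $va$ are obtained by appending a letter $a\in\N$. The letter $0$ means survival, and a letter $a\ge1$ means passing to the $a$-th child. Accordingly, the label $k(v)$ is $r$ followed by the nonzero letters among $a_1,\dots,a_n$.

Each node has a time interval $[S_v,T_v)$, a mark $U_v$ and a driving process $B^v$. At depth $0$, set $S_v=0$ and $B^v=W^r$. In general, let $(T_v,U_v)$ be the first atom of $Q^{k(v)}$ strictly after $S_v$, with $T_v=\infty$ if there is none, and set
\[
S_{va}=T_v,\qquad dB^{va}_t=\1_{t\le T_v}\,dB^v_t+\1_{t>T_v}\,dW^{k(va)}_t,\qquad B^{va}_0=0.
\]
For a given node $v$ of depth $n$, let $(\tau_j,\zeta_j)_{1\le j\le n}$ be the atoms $(T_u,U_u)$ of the nodes $u$ preceding it, in order. Thus $\tau_n=S_v$, with $\tau_0=0$. We need two facts.
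\begin{itemize}
\item[(F1)] \emph{$B^v$ is an $\F$-Brownian motion, and $\xi$, $B^v$, $(Q^k)_k$ are independent.} The first claim follows from L\'evy's characterization. For the second, condition on $\xi$ and $(Q^k)_k$. Then $B^v$ is glued from Brownian increments over disjoint deterministic intervals, so its conditional law is Wiener measure.
\item[(F2)] \emph{On $\{S_v\le t\}$, the vector $(\tau_j,\zeta_j)_j$ has density $e^{-\gb t_n}\le1$ on $\Delta_n(t)\times\U^n$,} where $\Delta_n(t)=\{0<t_1<\dots<t_n\le t\}$. Indeed, by the strong Markov property, $(\tau_j,\zeta_j)$ has conditional density $e^{-\gb(t_j-\tau_{j-1})}$ given $\Fc_{\tau_{j-1}}$.
\end{itemize}

Now fix $\mu\in\Pc_1(\Dc_E)$. Let $Y^v$ solve \eqref{eq:one} on all of $[0,T]$ with $B=B^v$, starting from the position of $r$ in $\xi$ (from $0$ if $r\notin K_0$). By pathwise uniqueness, $Y^{va}=Y^v$ up to time $T_v$. We call $v$ \emph{retained} if $\chi_v=1$, where
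\[
\chi_v:=\1_{r\in K_0,\ S_v\le T}\prod_{j=1}^n\1_{A_{a_j}(\tau_j,Y^v,\mu)}(\zeta_j).
\]
The solution in the environment $\mu$ will be
\begin{equation}\label{eq:Z}
Z^\mu_t:=\sum_v\chi_v\,\1_{S_v\le t<T_v}\,\delta_{(k(v),Y^v_t)}.
\end{equation}
A second environment $\tilde\mu\in\Pc_1(\Dc_E)$ gives $\tilde Y^v$ and $\tilde\chi_v$, with the same $S_v$, $T_v$ and $B^v$.

\begin{lemma}\label{lem:sum}
We have $\E\sum_v\chi_v\le\E[\#K_0]\,e^{cT}$ and, for all $t\le T$,
\begin{equation}\label{eq:sum}
\E\sum_v\1_{S_v\le t}\Big(\chi_v\|Y^v-\tilde Y^v\|_t+|\chi_v-\tilde\chi_v|\Big)\le C\Big(\int_0^tw(s)^2\,ds\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\xi$, and fix a root $r\in K_0$, with position $x$, and a depth $n$. By (F1), for \emph{every} word $\mathbf a\in\N^n$ and $v=(r;\mathbf a)$, the pair $(Y^v,\tilde Y^v)$ has the law of $(Y,\tilde Y)$ started from $x$ and is independent of $(\tau_j,\zeta_j)_j$. By (F2) and Tonelli's theorem, these nodes contribute to \eqref{eq:sum} at most
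\[
\E_x\int_{\Delta_n(t)}\bigg[\sum_{\mathbf a\in\N^n}\int_{\U^n}\Big(D\prod_j\alpha_j+\Big|\prod_j\alpha_j-\prod_j\tilde\alpha_j\Big|\Big)\,dz_1\cdots dz_n\bigg]dt_1\cdots dt_n,
\]
where $D=\|Y-\tilde Y\|_t$, $\alpha_j=\1_{A_{a_j}(t_j,Y,\mu)}(z_j)$ and $\tilde\alpha_j=\1_{A_{a_j}(t_j,\tilde Y,\tilde\mu)}(z_j)$. We have
\[
\Big|\prod_j\alpha_j-\prod_j\tilde\alpha_j\Big|\le\sum_j\alpha_1\cdots\alpha_{j-1}\,|\alpha_j-\tilde\alpha_j|\,\tilde\alpha_{j+1}\cdots\tilde\alpha_n .
\]
In each product, the variables $(a_j,z_j)$ occur only in the $j$-th factor. By \eqref{eq:areas}, the square bracket is therefore at most
\[
c^nD+c^{n-1}\Lambda\sum_{j=1}^n\big(D+w(t_j)\big).
\]
This is symmetric in $t_1,\dots,t_n$, so its integral over $\Delta_n(t)$ is $1/n!$ times its integral over $[0,t]^n$. Summing over $n\ge0$ gives
\[
e^{ct}\Big(D+\Lambda\int_0^t\big(D+w(s)\big)\,ds\Big).
\]
Take $\E_x$, apply \eqref{eq:classical} and the Cauchy--Schwarz inequality, sum over $r\in K_0$ and average over $\xi$. This proves \eqref{eq:sum}. With the integrand $\prod_j\alpha_j$ alone and $t=T$, the bracket is at most $c^n$, which gives the first claim.
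\end{proof}

\begin{lemma}\label{lem:frozen}
For $\mu\in\Pc_1(\Dc_E)$, the process $Z^\mu$ is the unique solution of \eqref{eq:sde} with $Z_0=\xi$. For $\mu,\tilde\mu\in\Pc_1(\Dc_E)$ and all $t\le T$,
\begin{equation}\label{eq:stab}
\big(\E\,d_t(Z^\mu,Z^{\tilde\mu})\big)^2\le C\int_0^t\Wc_1(\mu_s,\tilde\mu_s)^2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sum}, almost surely only finitely many nodes are retained. The process $Z^\mu$ starts from $\xi$, and it is adapted because $\chi_v\1_{S_v\le t}$ is $\Fc_t$-measurable. At time $T_v$, a retained node $v$ gives way to those $va$ for which $U_v\in A_a(T_v,Y^v,\mu)$. This is (R2). Such transitions preserve $E$, so $Z^\mu$ is $E$-valued and c\`adl\`ag. On $[S_v,T_v)$, the ancestral path of $k(v)$ is $Y^v$ and $dB^v=dW^{k(v)}$. This is (R1).

For uniqueness, proceed by induction along the finitely many times $T_v$ of retained nodes. Suppose that another solution agrees with $Z^\mu$ up to time $0$ or up to one of these times. The next such time is the next atom of a living label. Until then the labels agree by (R2), and the positions agree by (R1) and pathwise uniqueness. At that time, (R2) prescribes the same transition for both.

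Finally, consider a label alive at time $s\le t$ in $Z^\mu$ or in $Z^{\tilde\mu}$, and a node $v$ carrying it in \eqref{eq:Z}. If $v$ is retained in both environments, the label contributes at most $\|Y^v-\tilde Y^v\|_t$ to $d_E(Z^\mu_s,Z^{\tilde\mu}_s)$. Otherwise it contributes at most $1=|\chi_v-\tilde\chi_v|$. Distinct labels use distinct nodes, so $d_t(Z^\mu,Z^{\tilde\mu})$ is bounded by the sum in \eqref{eq:sum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}

Let $\Sc$ be the space of adapted c\`adl\`ag $E$-valued processes $V$ with $\E\sup_t\<V_t,1\><\infty$, taken up to indistinguishability, with the metric $\E\,d_T(V,\tilde V)$. It is complete. Indeed, a sequence with summable successive distances converges uniformly almost surely, since $E$ is complete, and then also in $\Sc$.

Put $\Phi(V)=Z^{\Law(V)}$. By Lemma \ref{lem:sum}, $\Phi$ maps $\Sc$ into itself. By \eqref{eq:moment}, every strong solution belongs to $\Sc$ and satisfies the stated bound. By Lemma \ref{lem:frozen}, the strong solutions are thus exactly the fixed points of $\Phi$. Since $(V,\tilde V)$ is a coupling of its two laws, \eqref{eq:stab} gives
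\[
\big(\E\,d_t(\Phi V,\Phi\tilde V)\big)^2\le C\int_0^t\big(\E\,d_s(V,\tilde V)\big)^2\,ds,\qquad t\le T.
\]
By iteration, $\Phi^n$ is Lipschitz with constant $((CT)^n/n!)^{1/2}$, which is less than $1$ for large $n$. Hence $\Phi$ has exactly one fixed point. \qed

\begin{remark}
It is observed in \cite{CKT} that squaring the distance between two populations does not lead to a contraction. Here a second moment is taken only in \eqref{eq:classical}, for a single particle. The sum over the population comes afterwards and is linear, which is why first moments suffice.
\end{remark}

\section{Weak Formulation and Propagation of Chaos}\label{sec:weak}

We now work under the hypotheses of Theorem \ref{thm:weak}. As in \cite{CKT}, we tag one of the $n$ populations, chosen uniformly and independently at time $0$. Denote it by $Z^n$, its ancestral paths by $X^{n,k}$ and its noise by $(W^{n,k},Q^{n,k})_k$. Lemma \ref{lem:rules} applies to it, and
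\begin{equation}\label{eq:tag}
\E\big[\varphi(\mu^n)\psi(Z^n)\big]=\E\big[\varphi(\mu^n)\<\mu^n,\psi\>\big]
\end{equation}
for all bounded measurable $\varphi,\psi$. We regard $Q^{n,k}$ as a random finite measure, with the weak topology.

\subsection{Tightness and Convergence of Stochastic Integrals}

\begin{lemma}\label{lem:tight}
The sequence $\Xi^n=\big(\mu^n,Z^n,(X^{n,k},W^{n,k},Q^{n,k})_{k\in\K}\big)$ is tight for the product topology.
\end{lemma}

\begin{proof}
It suffices to treat each coordinate. The law of the noise does not depend on $n$. By (R1), $X^{n,k}$ is a continuous It\^o process with uniformly bounded coefficients and a fixed initial law, so Kolmogorov's criterion applies.

Fix $\varepsilon>0$. By \eqref{eq:moment}, there are an integer $R$ and a finite set $F_0\subset\K$ such that, for every $n$, we have $N^n_T\le R$ and $K^n_0\subset F_0$ with probability at least $1-\varepsilon$. On this event, all labels of $Z^n$ lie in the finite set $F$ obtained by appending at most $R$ letters from $\{1,\dots,R\}$ to an element of $F_0$. Outside a further event of probability $\varepsilon$, the paths $X^{n,k}$, $k\in F$, lie in a fixed compact set, and the times of the atoms of $\sum_{k\in F}Q^{n,k}$ are at distance at least some fixed $\eta>0$ from each other and from $\{0,T\}$.

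The corresponding paths of $Z^n$ form a relatively compact set. Indeed, any sequence of them has a subsequence along which the successive label sets are the same, while the jump times and the ancestral paths converge. Piecewise linear time changes then give convergence in $\Dc_E$. So $(Z^n)$ is tight.

Finally, choose compact sets $\Gamma_j$ with $\sup_n\P(Z^n\notin\Gamma_j)\le\varepsilon4^{-j}$. By \eqref{eq:tag} and Markov's inequality, with probability at least $1-\varepsilon$ we have $\mu^n(\Gamma_j^c)\le2^{-j}$ for all $j\ge1$. By Prokhorov's theorem, $(\mu^n)$ is tight.
\end{proof}

The next lemma uses a standard smoothing argument; for Brownian versions see \cite{DGT,KP}.

\begin{lemma}\label{lem:int}
On one probability space, for each $n\in\N\cup\{\infty\}$, let $W^n$ be a Brownian motion and $Q^n$ a Poisson measure on $[0,T]\times\U$ with Lebesgue intensity, both relative to a filtration $\F^n$. Let $G^n(s)$ and $H^n(s,z)$ be $\F^n$-predictable and uniformly bounded. Suppose that $(W^n,Q^n)\to(W^\infty,Q^\infty)$ almost surely and that $(G^n,H^n)\to(G^\infty,H^\infty)$ for almost every $(\omega,s,z)$. Then $\int G^ndW^n\to\int G^\infty dW^\infty$ and $\int H^ndQ^n\to\int H^\infty dQ^\infty$ in probability.
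\end{lemma}

\begin{proof}
Extend the integrands by zero and convolve them, in $s$ and in $(s,z)$ respectively, with a smooth approximate identity supported in positive times. The results $G^{n,\varepsilon}$ and $H^{n,\varepsilon}$ are predictable. In $L^2(d\P\,ds)$,
\[
\|G^n-G^{n,\varepsilon}\|\le2\|G^n-G^\infty\|+\|G^\infty-G^{\infty,\varepsilon}\|,
\]
and the same holds for $H$ in $L^1(d\P\,ds\,dz)$. By It\^o's isometry and the compensation formula, the error caused by smoothing vanishes as $n\to\infty$ and then $\varepsilon\to0$. For fixed $\varepsilon$, the smoothed integrands and their time derivatives converge uniformly, almost surely. Their integrals therefore converge almost surely, after an integration by parts in the Brownian case.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

Start from any subsequence. By Lemma \ref{lem:tight} and Skorokhod's representation theorem, we may extract further and assume that
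\[
\Xi^n\longrightarrow\big(\mu,Z,(X^k,W^k,Q^k)_k\big)\quad\text{almost surely}.
\]
The copies of $Z^n$ still solve \eqref{eq:sde}, in the filtration generated by $\mu^n_t$ and the other coordinates up to time $t$. This is a property of the law of $\Xi^n$, because the stochastic integrals are limits in probability of the pathwise integrals used above. We show that the limit is a weak solution and that $\mu^n\to\mu$ in $\Pc_1(\Dc_E)$ in probability.

\smallskip\noindent\textit{Step 1: the conditional law.}
If $t\in\{0,T\}$ or $Z$ is continuous at $t$, then $Z^n_t\to Z_t$, and $K^n_t=K_t$ and $N^n_t=N_t$ for large $n$. It follows that $Z_0\sim m_0$ and, by right-continuity, that $X^k$ is the ancestral path of $k$ in $Z$ up to its death. Passing to the limit in \eqref{eq:tag} with $\varphi,\psi$ continuous gives $\Law(Z\mid\mu)=\mu$, and hence $\Law(Z_{t\wedge\cdot}\mid\mu_t)=\mu_t$. By Fatou's lemma $\E[N_T]<\infty$, so $\mu\in\Pc_1(\Dc_E)$ almost surely.

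\smallskip\noindent\textit{Step 2: the noise.}
Let $\Fc_t$ be generated by $\mu$ and by the other limit coordinates up to time $t$. Take a time $t$ at which $Z$ is almost surely continuous; this excludes countably many times. Let $\varphi$, $h$ and $g$ be bounded continuous functions, respectively of $\mu$, of the other coordinates up to time $t$, and of the increments of the noise after $t$. Suppose that $g$ has mean zero.

In the original system, let $h_i$ and $g_i$ be the values of $h$ and $g$ on the $i$-th population. Given the past at time $t$, the $g_i$ are independent and centred, so the products $h_ig_i$ are orthogonal. Hence
\[
\Big|\E\Big[\varphi(\mu^n)\,\frac1n\sum_{i=1}^nh_ig_i\Big]\Big|\le\frac{\|\varphi\|_\infty\|h\|_\infty\|g\|_\infty}{\sqrt n}.
\]
The expectation on the left is that of $\varphi hg$ evaluated at $\Xi^n$. In the limit, $\E[\varphi(\mu)hg]=0$, so the increments after $t$ are independent of $\Fc_t$. This extends to the excluded times by approximation from the right. Thus $(W^k,Q^k)_k$ is a noise for $(\Fc_t)$, and in particular it is independent of $(\mu,Z_0)$. The same estimate, with $h=1$ and $g$ a centred function of the initial value, shows that $\mu$ is independent of $Z_0$. Therefore $\mu$ is independent of $(Z_0,(W^k,Q^k)_k)$.

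\smallskip\noindent\textit{Step 3: the equation.}
Suppose first that $f^k=0$ for all but finitely many $k$. Then \eqref{eq:sde} contains finitely many integrals, all with bounded integrands. For almost every $(\omega,s)$ we have $\mu^n_{s-}=\mu^n_s$ for all $n$, and $K^n_{s-}=K_{s-}$ for large $n$. By Assumption \ref{A1}, the coefficients may then be evaluated at $(s,X^{n,k},\mu^n)$, and by Assumption \ref{A3} they converge. The indicators of the rectangles $[0,\gamma]\times I_\ell$ converge off a Lebesgue-null set of marks.

Lemma \ref{lem:int} and dominated convergence now give \eqref{eq:sde} for $Z$ at $T$ and at each time of almost sure continuity. Right-continuity gives it at all times. For general $f$, set $f^k$ to zero outside a finite set increasing to $\K$; each term converges because $\E[N_T]<\infty$. The limit is therefore a weak solution.

\smallskip\noindent\textit{Step 4: first moments.}
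Put $\delta(t)=\limsup_n\E[N^n_t]-\E[N_t]$, a bounded function. Let $J^n_s$ and $J_s$ be the integrands in \eqref{eq:moment} for $Z^n$ and $Z$. For almost every $s$, we have $J^n_s\to J_s$ and $N^n_s\to N_s$ almost surely. Fatou's lemma, applied to $\gb MN^n_s-J^n_s\ge0$, gives
\[
\limsup_n\E[J^n_s]\le\E[J_s]+\gb M\,\delta(s).
\]
The equality in \eqref{eq:moment} then yields $\delta(t)\le\gb M\int_0^t\delta(s)\,ds$, so $\delta(T)\le0$. By Scheff\'e's lemma, $N^n_T\to N_T$ in $L^1$.

Let $\kappa(\omega)=\sup_t\<\omega_t,1\>$, the Skorokhod distance from $\omega$ to the null path. Since $\kappa(Z^n)\le N^n_T$, identity \eqref{eq:tag} shows that $\sup_n\E\<\mu^n,(\kappa-R)^+\>\to0$ as $R\to\infty$. Also $\<\mu^n,\kappa\wedge R\>\to\<\mu,\kappa\wedge R\>$ almost surely. Hence $\<\mu^n,\kappa\>\to\<\mu,\kappa\>$ in probability. Weak convergence together with convergence of the first moment is Wasserstein convergence \cite[Theorem 6.9]{Vi}, so $\mu^n\to\mu$ in $\Pc_1(\Dc_E)$ in probability. \qed

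\begin{thebibliography}{99}

\bibitem{BDMT} V. Bansaye, J.-F. Delmas, L. Marsalle and V. C. Tran. Limit theorems for Markov processes indexed by continuous time Galton--Watson trees. \emph{Ann. Appl. Probab.} 21 (2011).

\bibitem{CRT} W. Cao, Z. Ren and X. Tan. Quantitative weak propagation of chaos for McKean--Vlasov branching diffusion processes. arXiv:2601.08330, 2026.

\bibitem{Cl} J. Claisse. Optimal control of branching diffusion processes: a finite horizon problem. \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{CKLT} J. Claisse, J. Kang, T. Lan and X. Tan. Optimal control of McKean--Vlasov branching diffusion processes. arXiv:2512.00633, 2025.

\bibitem{CKT} J. Claisse, J. Kang and X. Tan. On McKean--Vlasov branching diffusion processes. arXiv:2404.12964, 2024.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam. Local martingale and pathwise solutions for an abstract fluids model. \emph{Physica D} 240 (2011).

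\bibitem{FM} J. Fontbona and S. M\'el\'eard. Non local Lotka--Volterra system with cross-diffusion in an heterogeneous medium. \emph{J. Math. Biol.} 70 (2015).

\bibitem{FMH} J. Fontbona and F. Mu\~noz-Hern\'andez. Quantitative mean-field limit for interacting branching diffusions. \emph{Electron. J. Probab.} 27 (2022).

\bibitem{HH} R. Hardy and S. C. Harris. A new formulation of the spine approach to branching diffusions. arXiv:math/0611054, 2006.

\bibitem{KP} K. H. Karlsen and P. H. C. Pang. Convergence of stochastic integrals with applications to transport equations and conservation laws with noise. arXiv:2404.16157, 2024.

\bibitem{LS} P. A. W. Lewis and G. S. Shedler. Simulation of nonhomogeneous Poisson processes by thinning. \emph{Naval Res. Logist. Quart.} 26 (1979).

\bibitem{RW} L. C. G. Rogers and D. Williams. \emph{Diffusions, Markov Processes and Martingales}, Vol.~2. Cambridge University Press, 2000.

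\bibitem{Sk} A. V. Skorokhod. \emph{Studies in the Theory of Random Processes}. Addison-Wesley, 1965.

\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.

\bibitem{Vi} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
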